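# Lieb's eigenvalue bound from the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the general Cwikel–Lieb–Rozenblum and Lieb–Thirring inequalities of Molchanov and Vainberg, with the same constant, for every admissible convex function, and with zero eigenvalues counted. We build the potential from thin layers and bound the effect of each layer by the parabolic maximum principle. The proof uses no path integrals, no Trotter formula and no approximation by exponential polynomials.

## 1. Introduction

### The theorem

Let $(X,\mu)$ be a $\sigma$-finite measure space, and let $H_0\ge0$ be self-adjoint in $L^2(X,\mu)$. We make three assumptions.

**(A)** The operator $e^{-tH_0}$ has a symmetric, jointly measurable kernel $p_0(t,x,y)\ge0$. We write its diagonal $p_0(t,x,x)$, as given by the semigroup law, in the form
$$p(t,x)=\int_X p_0(t/2,x,y)^2\,d\mu(y).$$

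**(B)** There is a function $\pi$ with $p(t,x)\le\pi(t)<\infty$ for all $t>0$ and $x\in X$, and $\inf_t\pi(t)=0$.

**(C)** The potential $V$ is real, and $H=H_0+V$ is self-adjoint, defined as an operator sum or a form sum. We use only that every $\psi\in D(H)$ lies in $D(H_0^{1/2})$ and satisfies
$$\int|V||\psi|^2d\mu<\infty,\qquad \langle H\psi,\psi\rangle=\|H_0^{1/2}\psi\|^2+\int V|\psi|^2d\mu .$$

Put $W=\max(-V,0)$. Let $E_i$ be the eigenvalues of $H$, counted with multiplicity, and let $N_0(V)=\#\{i:E_i\le0\}$.

**Theorem.** *Assume (A)–(C). Let $G:[0,\infty)\to[0,\infty)$ be continuous and convex with $G(0)=0$, and suppose that*
$$g(1):=\int_0^\infty G(z)e^{-z}\,\frac{dz}{z}\in(0,\infty).$$
*Then*
$$N_0(V)\le\frac1{g(1)}\int_0^\infty\!\!\int_X p(t,x)\,G(tW(x))\,d\mu(x)\,\frac{dt}{t},\tag{1}$$
*and, for every $\gamma\ge0$,*
$$\sum_{E_i<0}|E_i|^\gamma\le\frac1{(\gamma+1)\,g(1)}\int_0^\infty\!\!\int_X p(t,x)\,G(tW(x))\,W(x)^\gamma\,d\mu(x)\,\frac{dt}{t}.\tag{2}$$

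The assumptions (a)–(c) of Molchanov and Vainberg [11] imply (A)–(C). Replacing $p(t,x)$ by $\pi(t)$ and dropping the factor $1/(\gamma+1)$ gives their main theorem, [11, Theorem 2.1]. Keeping $p(t,x)$ gives the refinement in their Remark 2.4.

### Previous results

The bound on the number of negative eigenvalues of $-\Delta+V$ is due to Rozenblum [13], Cwikel [3] and Lieb [10]. The form (1) is Lieb's. He proved it with Wiener integrals, and Daubechies [4] extended his method to other kinetic energies.

Rozenblum and Solomyak [14] proved the bound for strictly negative eigenvalues on general measure spaces, replacing path integrals by the Trotter formula. They also treated dominated semigroups, which are not part of the theorem considered here. Molchanov and Vainberg [11] gave a proof with Markov bridges and included the zero eigenvalues.

The simplest earlier proof known to me is Lieb's argument in its Trotter form. It is outlined in [6, 7], and it is the route followed in the recent paper [12, Appendix C].

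There are other proofs of Cwikel–Lieb–Rozenblum inequalities, some very short: Li and Yau [9], Conlon [2], Frank [5] (following Rumin), and Hundertmark, Kunstmann, Ried and Vugalter [8]. They do not give (1). For $-\Delta$ in $\mathbb R^3$, inequality (1) with $G(z)=(z-\frac14)_+$ gives $N_0(V)\le0.116\int W^{3/2}$, and all of those proofs give larger constants.

### What is new

The contribution is the proof. It bypasses Lieb's trace formula, on which the earlier proofs of (1) rest.

In outline, we raise the potential through its truncations $\min(W,\tau)$ and follow the trace of a convex function of the Birman–Schwinger operator. Its rate of growth is a weighted sum of squared eigenfunctions, integrated over $\{W>\tau\}$. Because the truncated potential is at most $\tau$, the maximum principle bounds this sum by a tail of $\int p(t,x)\,dt$. Adding up the layers gives exactly (1). To my knowledge this argument is new.

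The individual tools are classical. The function $F_\sigma$ below is Lieb's. The heat equation weighted by the potential was used by Li and Yau [9] and by Blanchard, Stubbe and Rezende [1], who estimated it with a Sobolev inequality. Testing against a positive part is the usual Beurling–Deny and Stampacchia argument. The tangent-line step is Klein's inequality. The passage from (1) to (2) is standard.

## 2. An eigenfunction bound from the maximum principle

By the definition of $p$, for every set $\Omega$ of finite measure the Hilbert–Schmidt norm satisfies
$$\|e^{-tH_0/2}1_\Omega\|_{HS}^2=\int_\Omega p(t,x)\,d\mu(x)<\infty.\tag{3}$$

Fix $\delta>0$ and put $A=H_0+\delta$. For a bounded function $U\ge0$ that vanishes outside a set of finite measure, define the Birman–Schwinger operator
$$K_U=A^{-1/2}UA^{-1/2}\ge0 .$$
It is compact: if $\mu(\Omega)<\infty$, the Hilbert–Schmidt operators $A^{-1/2}e^{-tH_0}1_\Omega$ converge in norm to $A^{-1/2}1_\Omega$ as $t\downarrow0$.

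**Lemma 1.** *Suppose $U\le\tau$, where $\tau>0$. Let $\lambda_j$ be the positive eigenvalues of $K=K_U$, with orthonormal eigenvectors $e_j$, and put $\psi_j=A^{-1/2}e_j$. Then, for $\sigma\ge0$ and $\mu(\Omega)<\infty$,*
$$\sum_j e^{-\sigma/\lambda_j}\int_\Omega|\psi_j|^2\,d\mu\le\int_{\sigma/\tau}^\infty\int_\Omega p(t,x)\,d\mu(x)\,dt .$$

*Proof.* By monotone convergence we may assume $\sigma>0$. Fix $0\le f\in L^2$. For $t>0$ set
$$v(t)=A^{-1/2}e^{-t/K}A^{-1/2}f,\qquad u(t)=A^{-1}e^{-tA/\tau}f=\int_{t/\tau}^\infty e^{-sA}f\,ds,$$
where $e^{-t/K}$ is defined to be $0$ on $\ker K$. Both functions are real-valued, since all the operators commute with complex conjugation. By the spectral theorem, both are $C^1$ maps from $(0,\infty)$ to $L^2$. We claim that $v\le u$.

Since $K\frac{d}{dt}e^{-t/K}=-e^{-t/K}$, we have $A^{-1}Uv'=-v$. Thus $v(t)\in D(A)$, and
$$Uv'+Av=0,\qquad Uu'+Au=(1-U/\tau)\,e^{-tA/\tau}f\ge0 .$$
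As $t\downarrow0$, we have $u(t)\to A^{-1}f$ and
$$\|U^{1/2}(v(t)-A^{-1}f)\|=\|K^{1/2}(e^{-t/K}-1)A^{-1/2}f\|\to0 .$$
So $w=v-u$ satisfies $Uw'+Aw\le0$, and $\int Uw(t)^2d\mu\to0$ as $t\downarrow0$.

The operator $e^{-sH_0}$ is a positivity preserving contraction, so
$$\langle e^{-sH_0}w,w_+\rangle\le\langle e^{-sH_0}w_+,w_+\rangle\le\|w_+\|^2=\langle w,w_+\rangle .$$
Differentiating at $s=0$ gives $\langle H_0w,w_+\rangle\ge0$. Therefore
$$\frac12\frac{d}{dt}\int Uw_+^2\,d\mu=\langle Uw',w_+\rangle\le-\langle Aw,w_+\rangle\le-\delta\|w_+\|^2 .\tag{4}$$
(The chain rule here follows from $|b_+^2-a_+^2-2a_+(b-a)|\le(b-a)^2$.)

The function $\int Uw_+^2\,d\mu$ is thus nonnegative and nonincreasing, and it tends to $0$ as $t\downarrow0$. Hence it vanishes identically, and (4) gives $w_+=0$. This proves the claim.

Pairing $v(\sigma)\le u(\sigma)$ with $f$ and using $e^{-t\delta}\le1$, we obtain
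$$\sum_je^{-\sigma/\lambda_j}|\langle f,\psi_j\rangle|^2\le\int_{\sigma/\tau}^\infty\|e^{-tH_0/2}f\|^2\,dt\qquad\text{for all }0\le f\in L^2.\tag{5}$$

We may assume $\mu(\Omega)>0$. Partition $\Omega$ into finitely many sets of positive measure. Their normalized indicator functions are nonnegative and orthonormal. Let $\Pi$ be the orthogonal projection onto their span. Summing (5) over these functions gives
$$\sum_je^{-\sigma/\lambda_j}\|\Pi\psi_j\|^2\le\int_{\sigma/\tau}^\infty\|e^{-tH_0/2}1_\Omega\|_{HS}^2\,dt .$$
Simple functions are dense in $L^2(\Omega)$. So, for any finite set of indices $j$, a suitable partition makes each $\Pi\psi_j$ arbitrarily close to $1_\Omega\psi_j$. The lemma now follows from (3). ∎

## 3. Adding the layers

For $\sigma\ge0$ define
$$F_\sigma(\lambda)=\int_0^\lambda e^{-\sigma/s}\,ds,\qquad\lambda\ge0 .$$
This function is continuous, increasing and convex, with $F_\sigma(0)=0$. By Tonelli's theorem,
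$$F_\sigma(1)=\int_0^1\!\int_{\sigma/s}^\infty e^{-z}\,dz\,ds=\int_0^\infty(z-\sigma)_+\,e^{-z}\,\frac{dz}{z}.\tag{6}$$

**Lemma 2.** *If $U=\delta(1_{\Omega_1}+\dots+1_{\Omega_M})$, where each $\Omega_k$ has finite measure, then*
$$\operatorname{Tr}F_\sigma(K_U)\le\sum_{k=1}^M\delta\int_{\sigma/(k\delta)}^\infty\int_{\Omega_k}p(t,x)\,d\mu(x)\,dt .$$

*Proof.* Put $U_0=0$ and $U_k=\delta(1_{\Omega_1}+\dots+1_{\Omega_k})$, so that $U_k\le k\delta$. Write $K_k=K_{U_k}$. Fix $k\ge1$, and let $\lambda_j,e_j,\psi_j$ be as in Lemma 1 for $K_k$.

The convex function $F_\sigma$ lies above its tangent at $\lambda_j$, so
$$F_\sigma(\lambda_j)\le F_\sigma(s)+e^{-\sigma/\lambda_j}(\lambda_j-s)\qquad\text{for all }s\ge0 .$$
Substitute the operator $K_{k-1}$ for $s$ and take the expectation in $e_j$. Since $K_k-K_{k-1}=\delta A^{-1/2}1_{\Omega_k}A^{-1/2}$, this gives
$$F_\sigma(\lambda_j)\le\langle F_\sigma(K_{k-1})e_j,e_j\rangle+\delta\,e^{-\sigma/\lambda_j}\int_{\Omega_k}|\psi_j|^2\,d\mu .$$
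All terms are nonnegative. Sum over $j$ and apply Lemma 1 with $\tau=k\delta$:
$$\operatorname{Tr}F_\sigma(K_k)\le\operatorname{Tr}F_\sigma(K_{k-1})+\delta\int_{\sigma/(k\delta)}^\infty\int_{\Omega_k}p(t,x)\,d\mu(x)\,dt .$$
Since $K_0=0$, induction on $k$ finishes the proof. ∎

## 4. Proof of the theorem

**Choice of layers.** Take sets $X_m\uparrow X$ of finite measure. For each integer $m\ge1$ put $\delta=1/m$, so that $A=H_0+1/m$, and define
$$\Omega_k=\{x\in X_m:W(x)\ge(k+1)\delta\},\qquad W_m=\delta\sum_{k=1}^{m^2}1_{\Omega_k}.$$
Then $0\le W_m\le W$, and $W_m\ge\min(W-2\delta,m)$ on $X_m$. Hence $W_m\to W$ pointwise.

Apply Lemma 2 to $W_m$. A point $(t,x)$ contributes to the $k$-th term only if
$$[k\delta,(k+1)\delta]\subset[\sigma/t,\,W(x)].$$
These intervals have length $\delta$ and disjoint interiors, so their total length is at most $(W(x)-\sigma/t)_+$. Thus, for every $m$,
$$\operatorname{Tr}F_\sigma(K_{W_m})\le I_\sigma:=\int_0^\infty\!\!\int_Xp(t,x)\,(tW(x)-\sigma)_+\,d\mu(x)\,\frac{dt}{t}.\tag{7}$$

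**Counting eigenvalues.** First, $\ker H_0=\{0\}$. Indeed, if $H_0\psi=0$, then $\psi=e^{-tH_0/2}\psi$. The Cauchy–Schwarz inequality gives $|\psi|^2\le\pi(t)\|\psi\|^2$ almost everywhere, and $\inf\pi=0$.

Let $L$ be the span of $n<\infty$ orthonormal eigenfunctions of $H$ with eigenvalues $\le0$. By (C), $\|H_0^{1/2}\psi\|^2\le\int W|\psi|^2d\mu<\infty$ on $L$. Fix $\theta\in(0,1)$. For $0\ne\psi\in L$, dominated convergence gives
$$\lim_{m\to\infty}\Big(\int W_m|\psi|^2d\mu-\theta\|A^{1/2}\psi\|^2\Big)\ge(1-\theta)\|H_0^{1/2}\psi\|^2>0 .$$
Since $L$ is finite-dimensional, the quadratic form in parentheses is positive definite on $L$ for large $m$. This says that $\langle K_{W_m}\xi,\xi\rangle\ge\theta\|\xi\|^2$ on the $n$-dimensional space $A^{1/2}L$.

By the min–max principle, $K_{W_m}$ has at least $n$ eigenvalues $\ge\theta$. So (7) gives $nF_\sigma(\theta)\le I_\sigma$. Letting $\theta\uparrow1$, we get
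$$nF_\sigma(1)\le I_\sigma\qquad\text{for every }\sigma\ge0.\tag{8}$$

**General $G$.** The right derivative $G'_+$ is nonnegative, nondecreasing and right-continuous. Let $\nu$ be the measure on $[0,\infty)$ with $\nu([0,z])=G'_+(z)$. Then
$$G(z)=\int_{[0,\infty)}(z-\sigma)_+\,d\nu(\sigma).$$
Integrate (8) against $\nu$. By (6) and Tonelli's theorem, the left side becomes $n\,g(1)$ and the right side becomes the double integral in (1). Since $n$ is any finite number with $n\le N_0(V)$, this proves (1).

**Moments.** For $\gamma=0$, (2) follows from (1). For $\gamma>0$,
$$\sum_{E_i<0}|E_i|^\gamma=\gamma\int_0^\infty E^{\gamma-1}N_0(V+E)\,dE .$$
Apply (1) to $V+E$, whose negative part is $(W-E)_+$. Convexity and $G(0)=0$ give
$$\gamma\int_0^\infty E^{\gamma-1}G\big(t(W-E)_+\big)\,dE\le G(tW)\,\gamma\int_0^WE^{\gamma-1}\Big(1-\frac EW\Big)dE=\frac{G(tW)\,W^\gamma}{\gamma+1}.$$
Tonelli's theorem now gives (2). ∎

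## 5. Comparison with the earlier proofs

The Birman–Schwinger operator and the final integration over $E$ are common to this proof and the earlier ones. In between, the proofs in [10, 11, 14] take the following steps.

1. They express rational functions of the Birman–Schwinger operator through the perturbed semigroups $e^{-t(H_0+\alpha W)}$.
2. They represent the resulting traces as integrals over closed paths. This requires either bridge measures and the Feynman–Kac formula, or the Trotter formula together with an interchange of its limit with the trace and the time integral.
3. They average over the starting point of the closed path.
4. They pass from exponentials to general $G$ by an approximation that must respect the singularity of the heat kernel at $t=0$.
5. They apply Jensen's inequality along each path and integrate out the path.

The brief accounts in [6, 7] quote or omit the limiting arguments in steps 2 and 4.

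Here Lemmas 1 and 2 replace all five steps. They consist of one energy inequality, (4), and one tangent-line inequality. The only outside results used are the spectral theorem, the min–max principle, elementary facts about traces and Hilbert–Schmidt operators, and basic integration theory. Zero eigenvalues are counted together with the negative ones.

The proof also does not use several hypotheses of [11]: a topology on $X$, continuity of the kernel, conservation of mass, an associated Markov process, and a power bound on $\pi(t)$ as $t\to0$.
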